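\documentclass{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}

\begin{document}

\title[Cosmic-ray modified shocks]{Cosmic-Ray Modified Shocks in the Kinetic Model: Existence, Universal Spectrum and Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

We study the steady kinetic model of nonlinear diffusive shock acceleration, in which the pressure of the accelerated particles slows down the gas flow that accelerates them. Malkov predicted, from a similarity solution and an approximate integral equation, that a strongly modified shock produces the relativistic spectrum $p^{-7/2}$, whatever its compression and injection rate, when the diffusivity grows faster than $p^{1/2}$. We prove that steady shocks exist, and we establish this law for the full system as a two-sided pointwise estimate. The estimate holds for every steady shock of total compression $R\ge8$, at momenta between about $\pmax/R^2$ and the cut-off $\pmax$. Its constants do not depend on the Mach number, the compression, the injection rate or the cut-off, and the diffusivity may vary measurably in space.

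The exponent $1/2$ is a sharp threshold. A diffusivity $p^\sigma$ gives a logarithmic correction if $\sigma=1/2$, and the harder spectrum $p^{-3-\sigma}$ if $\sigma<1/2$; all three laws are cases of one formula. For Bohm-type diffusion we also prove the predicted coexistence of three steady shocks with the same Mach number, cut-off and injection rate.

\tableofcontents

\section{Introduction}

\subsection{Literature review}
In 1949, Enrico Fermi \cite{Fermi} proposed that cosmic rays gain their energy by scattering off moving magnetic fields. Three decades later, it was found that a shock wave does this in a particularly simple way \cite{ALS,Bell,BO,Kry}. Test particles that diffuse back and forth across a shock of compression $R$ acquire the momentum distribution $p^{-3R/(R-1)}$, which is $p^{-4}$ for a strong shock in a monatomic gas. This mechanism is the standard explanation of Galactic cosmic rays. In that application, however, the particles take a sizeable share of the energy of the flow, and their pressure cannot be ignored. They slow the incoming gas in an extended \emph{precursor}, which ends in a weaker gas \emph{subshock}. The spectrum and the flow then have to be determined together; see the review of Malkov and Drury \cite{MD}.

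Drury and V\"olk \cite{DV} treated the particles as a second fluid and found up to three shocks for one upstream state, but a fluid model does not give the spectrum. At the kinetic level, Drury, Axford and Summers \cite{DAS} obtained separable solutions for special diffusivities. When the diffusivity increases with momentum, as it does physically, particles of different momenta sample different parts of the precursor. Eichler \cite{E79,E84} handled this by replacing their spatial distribution with a step function. Blasi \cite{Blasi} developed a related approximation, and Berezhko and Ellison \cite{BE} used a prescribed broken power law.

The work closest to ours is that of Malkov. For Bohm diffusion, he used an exponential approximation of the spatial distribution to reduce the system to one integral equation \cite{M97a,M97b}. Its asymptotic analysis gave three solutions in a range of injection rates. The most efficient of them had the spectrum $p^{-7/2}$, even when the compression far exceeded the value $7$ that gives this exponent for test particles. In \cite{M98}, he found exact solutions of the transport equation for special velocity profiles and matched them asymptotically to the momentum balance. He concluded that the exponent $7/2$ is universal for diffusivities $p^\sigma$ with $\sigma>1/2$. These special profiles do not reach a constant upstream speed. The argument therefore leaves open whether complete steady shocks exist, and whether they must follow the predicted law.

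Amato and Blasi \cite{AB} gave an implicit representation of the solution for general diffusivities and solved an approximation of it by numerical iteration. They reported slopes flatter than $7/2$ at high momenta. Multiple solutions of their scheme were computed in \cite{ABG}, and Caprioli et al.\ \cite{CKVJ} found good agreement between semi-analytic, Monte Carlo and time-dependent calculations. Models of this kind remain in use for interpreting cosmic-ray data \cite{Hu}. To our knowledge, none of existence, spectral universality and multiplicity has been proved for the full system with a diffusivity that grows as a power of momentum.

In this paper we prove all three, without an ansatz for the particle distribution or the flow. We also determine the spectrum for $\sigma\le1/2$, which includes the Kraichnan and Kolmogorov diffusivities.

\subsection{Model formulation and the kinetic system}
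We use the model of \cite{M97a,AB}, in units where the particle mass and the speed of light are $1$. The subshock is at $x=0$. In the upstream region $x>0$, the gas moves towards it with speed $u(x)$, which increases from $u(0)=u_1$ to $u(\infty)=u_0$. The downstream speed is a constant $u_2<u_1$. We write
\[
\Delta=u_1-u_2,\qquad R=u_0/u_2 .
\]
Far upstream, the gas has density $\rho_0$ and Mach number $M>1$.

A fraction $\eta$ of the incoming particles is injected at the subshock with momentum $p_0$, and particles leave the system when they reach $\pmax$. We use the variable
\[
t=\log(p/p_0)\in[0,T],\qquad T=\log(\pmax/p_0),
\]
and assume throughout that $T\ge1$. The product of momentum and velocity, $w=p^2/\sqrt{1+p^2}$, and the kinetic energy, $\eps=\sqrt{1+p^2}-1$, are regarded as functions of $t$. They satisfy
\begin{equation}\label{eq:w}
\eps'=w,\qquad w/2\le\eps\le w,\qquad w\le w'\le2w .
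\end{equation}
If $f(x,p)$ is the phase-space density of the accelerated particles, put
\[
g(x,t)=\frac{4\pi p^3f(x,p)}{3\rho_0u_0},\qquad g_0(t)=g(0,t).
\]
Downstream, $g$ equals $g_0$. Upstream, it solves the diffusion-convection problem
\begin{equation}\label{eq:transport}
\left\{
\begin{aligned}
&(Dg_x+ug)_x=\tfrac13u_xg_t, && x>0,\ 0<t<T,\\
&Dg_x+\Delta\, g_0=\tfrac13\Delta\, g_0', && x=0+,\\
&g(\infty,t)=0,\quad g_0(0+)=\eta/\Delta,\quad g(x,0+)=0, && x>0,
\end{aligned}\right.
\end{equation}
where $D(x,t)$ is the diffusivity. The pressure of the particles is $\rho_0u_0\int_0^Twg\,dt$. The gas is compressed adiabatically in the precursor, with exponent $5/3$. Conservation of mass and momentum therefore gives
\begin{equation}\label{eq:momentum}
\Pi(u(x))+\int_0^Tw(t)g(x,t)\,dt=\Pi(u_0),\qquad \Pi(u):=u+\tfrac35u_s^{8/3}u^{-5/3},
\end{equation}
where $u_s:=u_0M^{-3/4}$ is the speed at which the gas would become sonic. The Rankine--Hugoniot condition at the subshock is
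\begin{equation}\label{eq:RH}
u_2=\frac{u_1}4\Bigl(1+\frac3{M_1^2}\Bigr),\qquad M_1:=(u_1/u_s)^{4/3}.
\end{equation}

\begin{defn}
A \emph{steady shock} is a triple $(u,g,\eta)$ that satisfies \eqref{eq:transport}--\eqref{eq:RH}, where $\eta>0$ and $u$ is continuous and nondecreasing on $[0,\infty)$, with $u_s<u(0)<u(\infty)=u_0$. Problem \eqref{eq:transport} is understood in the weak sense of Definition \ref{def:weak}.
\end{defn}

The hypotheses on the diffusivity are as follows. The first is in force throughout the paper.

\begin{Assumption}[Increasing diffusivity]\label{A1}
The function $D$ is measurable. There are a positive function $\kappa\in C^1[0,T]$ and constants $\Lambda\ge1$ and $0<\sigma_-\le\sigma_+$ such that
\[
\Lambda^{-1}\kappa(t)\le D(x,t)\le\kappa(t),\qquad \sigma_-\le\kappa'/\kappa\le\sigma_+ .
\]
\end{Assumption}

\begin{rem}
A further factor $k(x)$ in $D$, bounded between positive constants, is removed by the substitution $d\xi=dx/k(x)$. Thus our estimates for the spectrum hold with unchanged constants for the common choice $D\propto\kappa/\rho(x)$, where $\rho$ is the gas density.
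\end{rem}

\begin{Assumption}[Growth rate of the diffusivity]\label{A2}
At least one of the following holds:
\begin{enumerate}[(a)]
\item (Bohm type) $\kappa'/\kappa\ge w'/(2w)+\delta$ for a constant $\delta>0$;
\item (Moderate growth) $\sigma_+<4$.
\end{enumerate}
\end{Assumption}

\begin{rem}
Bohm diffusion is $\kappa\propto w$. Condition (a) includes the family $\kappa\propto w^\alpha$, $\alpha>1/2$, for which universality was predicted in \cite{M98}. Every power law $\kappa\propto p^\sigma$ with $\sigma>0$ satisfies (a) or (b).
\end{rem}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\sigma_\pm$, $\Lambda$ and, in case (a), $\delta$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

\subsection{Matters arising from the coupling of \eqref{eq:transport} and \eqref{eq:momentum}}
Equation \eqref{eq:transport} is parabolic, with $t$ in the role of time. The coefficient of $g_t$ is the velocity gradient, which has an atom at the subshock and degenerates far upstream. By \eqref{eq:momentum}, this coefficient depends on the solution at all values of $t$, so the system cannot be solved by marching forward in $t$. Moreover, the precursor contains a range of length scales that widens with $\pmax$. We have no advance knowledge that $u$ is regular on each of these scales, and estimates that depend on such regularity would not give a universal law.

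We therefore begin with estimates for \eqref{eq:transport} that hold for \emph{every} increasing profile $u$. The most important is an exponential moment bound, which confines particles of momentum $p$ to the region where the flow potential $\int_0^xu\,dy$ is at most of order $\kappa$. The momentum balance then enters in two ways. First, it prevents the particle pressure from falling faster than the gas speed rises. This gives a quadratic inequality for the pressure below each momentum, and hence an upper bound for the spectrum. Second, that upper bound limits the gas speed in the region of confinement, which forces a lower bound for the spectrum. The two bounds match for Bohm-type diffusion. For slower diffusion, the most energetic particles shape the precursor at all scales, and we also need a lower bound for $u'$.

Section \ref{sec:linear} treats the linear problem, and Section \ref{sec:examples} discusses the physical content of the results. Section \ref{sec:energy} derives the energy estimates, and Section \ref{sec:pointwise} refines them to two-sided pointwise bounds. Section \ref{sec:nonlinear} constructs steady shocks and proves their multiplicity. The construction of solutions to the linear problem is in Appendix \ref{app}. Our main results are the following.

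\begin{thm}[Existence]\label{thm:exist}
For every $M>1$ and $u_1\in(u_s,u_0)$, there is a steady shock with $u(0)=u_1$. Every sufficiently small $\eta>0$ is the injection rate of a steady shock, and no steady shock has $\eta>4u_0^2/w(0)$.
\end{thm}

\begin{thm}[Universal spectrum]\label{thm:main}
Let Assumption \ref{A2} hold, and put
\[
W(t)=w(t)+\kappa(t)^2\int_t^T\frac{w(s)}{\kappa(s)^2}\,ds .
\]
Every steady shock with $R\ge8$ satisfies
\begin{equation}\label{eq:main}
f(0,p)\asymp\frac{\rho_0u_0^2}{p^3\sqrt{w(T)W(t)}}\qquad\text{whenever } 1\le t\le T \text{ and } w(t)\ge\frac{w(T)}{R^2}.
\end{equation}
In case \textup{(a)}, $W\asymp w$.
\end{thm}

Evaluating $W$ for a power law gives the three regimes.

\begin{cor}[The threshold $\sigma=1/2$]\label{cor:power}
Let $\kappa\propto p^\sigma$ with $\sigma>0$. For every steady shock with $R\ge8$, and for $\max\{1,ep_0,2\pmax/R^2\}\le p\le\pmax$,
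\[
\frac{f(0,p)}{\rho_0u_0^2}\asymp
\begin{cases}
\pmax^{-1/2}\,p^{-7/2}, & \sigma>1/2,\\[2pt]
\pmax^{-1/2}\,p^{-7/2}\,\bigl(1+\log(\pmax/p)\bigr)^{-1/2}, & \sigma=1/2,\\[2pt]
\pmax^{\sigma-1}\,p^{-3-\sigma}, & \sigma<1/2 .
\end{cases}
\]
\end{cor}

For the last result, we normalize the cut-off and the injection rate by
\begin{equation}\label{eq:Knu}
K=\frac{w(T)}{M^{3/2}w(0)},\qquad \nu=\frac{\eta\,w(0)}{u_s^2}.
\end{equation}

\begin{thm}[Three steady shocks]\label{thm:three}
Let Assumption \ref{A2}\textup{(a)} hold. There is $\nu_2=\nu_2(\sigma_\pm,\Lambda,\delta)>0$ with the following property. Given $\theta\in(0,1)$ and $\nu_1\in(0,\nu_2)$, there are $K_0$ and $c_0>0$, depending only on $\theta,\nu_1,\sigma_\pm,\Lambda,\delta$, such that whenever
\[
K_0\le K\le(\pmax/p_0)^{1-\theta}\qquad\text{and}\qquad\nu_1<\nu<\nu_2,
\]
at least three steady shocks have the normalized injection rate $\nu$. In one of them the particle pressure is everywhere below $\theta\rho_0u_0^2$. In another, $c_0M^{3/4}\le R\le4M^{3/4}$.
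\end{thm}

\section{Weak solvability of the linear equation \eqref{eq:transport}}\label{sec:linear}

In this section the flow is prescribed. A \emph{profile} consists of a number $u_2>0$ and a nondecreasing, right-continuous function $u:[0,\infty)\to(u_2,u_0]$. We set
\[
V=u-u_2,\qquad\Phi(x)=\int_0^xV\,dy,\qquad\Psi(x)=\int_0^xu\,dy,
\]
so that $\Phi\le\Psi$. We denote by $dV$ the measure on $[0,\infty)$ that gives mass $V(x)$ to $[0,x]$. It has the atom $\Delta=V(0)$ at the origin.

\subsection{Weak solution of the linear equation}
Integrating \eqref{eq:transport} over $[0,x]\times[0,t]$ combines the equation with its initial and boundary conditions.

\begin{defn}\label{def:weak}
A function $g\in L^2(0,T;H^1(0,\infty))$ is a \emph{weak solution} of \eqref{eq:transport} if, for a.e.\ $(x,t)$,
\begin{equation}\label{eq:weak}
m(x,t):=\int_{[0,x]}g(\cdot,t)\,dV=\eta+3\int_0^t\bigl(Dg_x+ug-u_2g_0\bigr)(x,s)\,ds .
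\end{equation}
\end{defn}

Multiplying \eqref{eq:weak} by $-\chi'(x)$ and integrating in $x$, we obtain for a.e.\ $t$
\begin{equation}\label{eq:test}
\int\chi g(\cdot,t)\,dV=\eta\chi(0)-3\int_0^t\mathcal A_s(g,\chi)\,ds,\qquad
\mathcal A_s(g,\chi):=\int_0^\infty\chi_x(Dg_x+ug)\,dx+u_2\chi(0)g_0 .
\end{equation}
This holds for all $\chi\in H^1(0,\infty)$ by density. It also holds for $\chi=1$, as one sees from cut-offs whose derivatives are supported in $[k,k+1]$, $k\to\infty$. If $\chi(x,t)$ differs by a constant from an element of $C^1([0,T];H^1)$, the product rule gives the same identity with the additional term $\int_0^t\int\chi_tg\,dV\,ds$.

\begin{thm}[Unique solvability]\label{thm:linear}
For every profile and every $\eta>0$ there is a unique weak solution. It has the following properties.
\begin{enumerate}[\upshape(i)]
\item $0\le g\le\eta e^{3t}/\Delta$, the function $g$ is nonincreasing in $x$, and $e^{-3t}g_0(t)$ is nonincreasing.
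\item Fix $D,\kappa,T,\eta,u_0$ and positive lower bounds for $u_2$ and $\Delta$. Uniformly over such profiles, $g$ is bounded in $L^2(0,T;H^1)$ and $\int_0^Tg(x,t)\,dt\to0$ as $x\to\infty$.
\item If a sequence of such profiles converges a.e.\ to a profile, and the corresponding values of $u_2$ converge as well, then the solutions converge weakly in $L^2(0,T;H^1)$ to the solution for the limit profile.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app}. We always take $g_0$ to be left-continuous on $(0,T]$. An inequality between $g_0$ and continuous functions that holds a.e.\ then holds on all of $(0,T]$.

\subsection{Estimates valid for every profile}
Taking $\chi=1$ in \eqref{eq:test} gives the particle balance that goes back to Eichler \cite{E79}:
\begin{equation}\label{eq:N}
N(t):=\eta-3u_2\int_0^tg_0\,ds=\int g(\cdot,t)\,dV\qquad\text{for a.e. }t .
\end{equation}
Here $N(t)$ is the fraction of the incoming particles that reach the momentum $p_0e^t$. It is nonincreasing. Since $g$ is nonincreasing in $x$,
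\begin{equation}\label{eq:Nbounds}
\Delta\,g_0\le N\le(u_0-u_2)g_0,\qquad V(x)g(x,t)\le N(t)\quad\text{for a.e. }t .
\end{equation}

The next lemma expresses the confinement of the particles. Its weight is built from the flow potential $\Psi$, the variable used by Malkov \cite{M97a}.

\begin{lem}[Confinement]\label{lem:confine}
Let $\widetilde N(t)=\eta e^{-3t}+\int_0^te^{-3(t-s)}N(s)\,ds$. For $x\ge0$ and $0<t\le T$,
\[
N(t)\le V(x)g_0(t)+Ce^{-\Psi(x)/\kappa(t)}\widetilde N(t).
\]
\end{lem}

\begin{proof}
Put $y=\Psi(x)/\kappa(t)$ and $z=e^{3t+y}$. For $k>e^{3T}$, let $H$ be a smooth concave function that equals the identity on $[0,k]$ and is constant on $[2k,\infty)$. We use the test function $\chi=H(z)$. Since $\chi_x\ge0$, $g_x\le0$ and $D\le\kappa$,
\[
\chi_x(Dg_x+ug)\ge\chi_x(\kappa g_x+ug)=uH'(z)(zg)_x .
\]
The factor $H'(z)$ is nonincreasing in $x$ and has compact support. Integration by parts therefore gives
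\[
-\mathcal A_t(g,\chi)\le\bigl(u(0)-u_2\bigr)e^{3t}g_0+\int_{(0,\infty)}zg\,d\bigl(uH'(z)\bigr)\le\int zH'(z)g\,dV .
\]
Moreover, $\chi_t\le(3-\sigma_-y)zH'(z)$. As $0\le H'\le1$ and $(6-\sigma_-y)_+e^y$ is bounded for $y\ge0$, we find
\[
\frac d{dt}\int\chi g\,dV\le\int(6-\sigma_-y)zH'(z)g\,dV\le Ce^{3t}N(t).
\]
The initial value of $\int\chi g\,dV$ is $\eta$. Integrating and letting $k\to\infty$ yields $\int e^yg\,dV\le C\widetilde N(t)$ for a.e.\ $t$. Now split the integral in \eqref{eq:N} at $x$. On $[0,x]$ use $g\le g_0$, and on $(x,\infty)$ use the last bound.
\end{proof}

We also need to know how fast $g$ falls away from the subshock. Put $b(x,t)=g_0(t)-g(x,t)$, so that $b\ge0$ and $b_x\ge0$.

\begin{lem}[Averaged gradient bounds]\label{lem:gradient}
Let $\psi\ge0$ be Lipschitz on $[0,T]$, with $\psi(0)=0$. For every $x\ge0$,
\begin{equation}\label{eq:gradup}
\int_0^T\psi\kappa\,b(x,t)\,dt\le\Lambda\Phi(x)\int_0^T(\psi+|\psi'|)g_0\,dt .
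\end{equation}
For a.e.\ $x>0$,
\begin{equation}\label{eq:gradlow}
\int_0^T\psi\kappa\,b_x\,dt\ge\frac{V(x)}3J(\psi)-u(x)\int_0^T(\psi+|\psi'|)b\,dt,
\end{equation}
where $J(\psi)=\int_0^T(\psi'+3\psi)g_0\,dt-\psi(T)g_0(T)$.
\end{lem}

\begin{proof}
For a.e.\ $x$, \eqref{eq:weak} shows that $m(x,\cdot)$ has an absolutely continuous version with $m_t/3=Vg_0-ub-Db_x$. Hence
\[
\int_0^T\psi Db_x\,dt=\int_0^T\psi(Vg_0-ub)\,dt+\frac13\int_0^T\psi'm\,dt-\frac13\psi(T)m(x,T).
\]
Monotonicity in $x$ gives $0\le V(g_0-b)\le m\le Vg_0$ for a.e.\ $t$, and so $0\le m(x,T)\le Vg_0(T)$. The right side is thus at least the right side of \eqref{eq:gradlow}, which proves that inequality because $D\le\kappa$. It is also at most $V\int(\psi+|\psi'|)g_0\,dt$. Using $\kappa\le\Lambda D$ and integrating in $x$, we obtain \eqref{eq:gradup}.
\end{proof}

\section{Examples and physical interpretations}\label{sec:examples}

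As $u_1$ decreases from $u_0$ to $u_s$, the compression given by \eqref{eq:RH} passes from a value below $4$ to $M^{3/4}$. By Theorem \ref{thm:exist}, every $R\in[8,M^{3/4})$ therefore occurs, for every cut-off. In particular, the range of momenta in Theorem \ref{thm:main} can cover arbitrarily many decades.

For Bohm-type diffusion, \eqref{eq:main} gives the power $p^{-7/2}$ at relativistic momenta and $p^{-4}$ at nonrelativistic momenta. Both exponents agree with \cite{M98}. If $1\le p_a<p_b$ lie in the range of the theorem, the mean slope between them is
\[
\frac{\log\bigl(f(0,p_a)/f(0,p_b)\bigr)}{\log(p_b/p_a)}=\frac72+O\Bigl(\frac1{\log(p_b/p_a)}\Bigr).
\]
Locally flatter slopes, such as those computed in \cite{AB}, can thus change the spectrum only by a bounded factor. This is so even when $R\to\infty$, where the test-particle formula would give the slope $3$.

For Kolmogorov diffusion, $\sigma=1/3$, the slope is $10/3$. The exponent $3+\sigma$ is that of the member $\lambda=1$ of Malkov's family $g_0\propto\kappa^{-\lambda}$ of solutions to the linear equation \cite{M98}. For Kraichnan diffusion, $\sigma=1/2$, the ratio of the spectrum to the Bohm-type law is not uniformly bounded below. Thus Assumption \ref{A2}(a) with $\delta=0$ would not imply that law.

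Theorem \ref{thm:three} applies to a wide range of parameters. If $p_0\ge1$, for example, then $K\asymp M^{-3/2}\pmax/p_0$. Up to constant factors, the condition on $K$ then says that $\pmax/p_0$ lies between $M^{3/2}$ and $M^{3/(2\theta)}$, where $\theta$ is as small as we wish. The compression of order $M^{3/4}$ on the efficient branch agrees with \cite{M97b,BE}.

Our estimates determine the spectrum up to constant factors, and we do not claim that its local slope converges. We also do not address the stability of the three shocks, the drift of the scattering waves, or injection rules in which $\eta$ depends on the subshock. Such rules are known numerically to narrow the region of multiplicity \cite{ABG}.

\section{Energy estimates for the solution to the nonlinear problem}\label{sec:energy}

In this section and the next, $(u,g,\eta)$ is an arbitrary steady shock. We define
\[
P(t)=\int_0^twg_0\,ds,\qquad E(t)=\int_0^twN\,ds,\qquad Z(t)=u_2+u_0\sqrt{\frac{w(t)}{w(T)}},\qquad\tau(t)=\min\{t,1\}.
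\]
Up to the factor $\rho_0u_0$, $P(t)$ is the pressure at the subshock of the particles with momentum below $p_0e^t$. The goal of the section is the following theorem, in which all constants are absolute.

\begin{thm}[Bounds independent of the diffusivity]\label{thm:energy}
For $0<t\le T$,
\[
P\lesssim Z,\qquad wN\lesssim Z^2,\qquad\tau wg_0\lesssim Z .
\]
If $R\ge8$, then also $w(T)N(T)\ge u_0^2/80$.
\end{thm}

We first record some consequences of \eqref{eq:momentum} and \eqref{eq:RH}. On $[u_1,u_0]$ we have $0<1-M_1^{-2}\le\Pi'\le1$. Hence $u$ is locally absolutely continuous, and
\begin{equation}\label{eq:balance}
\int_0^Tw\,b(x,t)\,dt=\Pi(u(x))-\Pi(u_1)\le u(x)-u_1,\qquad P(T)=\Pi(u_0)-\Pi(u_1)\le u_0-u_1 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:Pi}
\Pi(u)\ge u,\qquad\Pi(u_1)=u_1\bigl(1+\tfrac35M_1^{-2}\bigr)\le4u_2,\qquad3u_2-\Delta=3u_1M_1^{-2}>0 .
\end{equation}
By Theorem \ref{thm:linear}(i) and \eqref{eq:w}, the function $e^{-5t}wg_0$ is nonincreasing. Integration over $[t-\tau(t),t]$ gives
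\begin{equation}\label{eq:point}
\tau(t)w(t)g_0(t)\le e^5P(t).
\end{equation}

The key estimate is a truncated form of the conservation of energy. A related quadratic identity, for the whole momentum range and within the approximate integral equation, appears in \cite[Eq.~(23)]{M97b}.

\begin{lem}[Truncated energy inequality]\label{lem:energy}
For $0\le t\le T$,
\begin{equation}\label{eq:quadratic}
w(t)N(t)\ge P(t)\bigl(\tfrac12P(t)+\Delta-3u_2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Since $b\ge0$, \eqref{eq:balance} implies $\int_0^twg(x,s)\,ds\ge\bigl(P(t)-(u(x)-u_1)\bigr)_+$. We integrate this against $dV$. As $u$ is continuous and $P(t)\le u_0-u_1$, we obtain
\[
E(t)\ge\Delta\,P(t)+\int_0^{u_0-u_1}(P(t)-y)_+\,dy=\Delta\,P(t)+\tfrac12P(t)^2 .
\]
On the other hand, $\eps'=w$ and $N'=-3u_2g_0$ give
\begin{equation}\label{eq:E}
E(t)=\eps(t)N(t)-\eps(0)\eta+3u_2\int_0^t\eps g_0\,ds .
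\end{equation}
Since $\eps\le w$, this is at most $w(t)N(t)+3u_2P(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Lemma \ref{lem:energy} implies
\begin{equation}\label{eq:Psqrt}
P\le6u_2+\sqrt{2wN}.
\end{equation}
For $s\ge t$ we have $N(s)\le N(t)$ and $w(s)\ge e^{s-t}w(t)$. Integrating by parts and using \eqref{eq:Psqrt}, we get
\[
N(t)-N(T)=3u_2\int_t^T\frac{P'}w\,ds\le3u_2\Bigl(\frac{P(T)}{w(T)}+2\int_t^T\frac Pw\,ds\Bigr)\lesssim\frac{u_2^2}{w(t)}+u_2\sqrt{\frac{N(t)}{w(t)}} .
\]
By Young's inequality, $N(t)\lesssim N(T)+u_2^2/w(t)$. By \eqref{eq:Nbounds}, \eqref{eq:point} and \eqref{eq:balance}, we have $N(T)\le u_0g_0(T)\le e^5u_0^2/w(T)$. This proves $wN\lesssim Z^2$. The other two upper bounds follow from \eqref{eq:Psqrt} and \eqref{eq:point}.

Suppose that $R\ge8$. Then \eqref{eq:Pi} gives $P(T)\ge u_0-4u_2\ge u_0/2$ and $2u_1-\Pi(u_1)\ge\frac25u_2$. Therefore
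\[
P(T)+2\Delta-6u_2\ge u_0+2u_1-\Pi(u_1)-8u_2\ge u_0-\tfrac{38}5u_2\ge u_0/20 ,
\]
and \eqref{eq:quadratic} at $t=T$ gives the last assertion.
\end{proof}

\section{Refined pointwise estimates for the spectrum}\label{sec:pointwise}

This section proves Theorem \ref{thm:main}. We set
\[
n=\frac{u_0^2}{w(T)},\qquad I=\{t\in[1,T]:w(t)\ge w(T)/R^2\}.
\]
The set $I$ is an interval with right endpoint $T$, and $\sqrt{nw}\le Z\le2\sqrt{nw}$ on $I$. In terms of $g_0$, the claim \eqref{eq:main} is that $g_0\asymp\sqrt{n/W}$ on $I$. We also define
\[
B(t)=\int_t^T\frac{wg_0}\kappa\,ds,\qquad U(t)=Z(t)+\kappa(t)B(t).
\]
The function $U(t)$ measures the gas speed seen by particles of momentum $p_0e^t$. Its second term accounts for the pressure gradient of the more energetic particles. Subsection \ref{sec:lower} proves a lower bound for $g_0$ in terms of $U$. Subsections \ref{sec:a} and \ref{sec:b} match it under Assumption \ref{A2}(a) and (b), respectively.

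\subsection{Lower bound for the spectrum}\label{sec:lower}

\begin{lem}[Upper bound for the gas speed]\label{lem:speed}
For $x\ge0$ and $0\le t\le T$,
\[
\Pi(u(x))-\Pi(u_1)\le P(\min\{t+1,T\})+C\Psi(x)B(t).
\]
\end{lem}

\begin{proof}
Let $\zeta(s)=\min\{(s-t)_+,1\}$. By \eqref{eq:balance}, the left side equals $\int(1-\zeta)wb\,ds+\int\zeta wb\,ds$. In the first integral we use $b\le g_0$. To the second we apply \eqref{eq:gradup} with $\psi=\zeta w/\kappa$. This function vanishes on $[0,t]$ and satisfies $\psi+|\psi'|\lesssim w/\kappa$.
\end{proof}

\begin{lem}[Lower bound for $g_0$]\label{lem:lower}
Let $A\ge1$ and $0<t\le T$. If $\widetilde N(t)\le AN(t)$, then $g_0(t)\ge c_AN(t)/U(t)$, where $c_A>0$ depends only on $A$, $\sigma_\pm$ and $\Lambda$. In particular, if $R\ge8$, then
\begin{equation}\label{eq:lower}
g_0\gtrsim n/U\qquad\text{on }I .
\end{equation}
\end{lem}

\begin{proof}
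Choose $x$ with $\Psi(x)=C_A\kappa(t)$. For large $C_A$, Lemma \ref{lem:confine} gives $N(t)\le2V(x)g_0(t)$. By Lemma \ref{lem:speed}, \eqref{eq:Pi} and Theorem \ref{thm:energy},
\[
V(x)\le4u_2+P(\min\{t+1,T\})+CC_A\kappa(t)B(t)\lesssim(1+C_A)U(t).
\]
This proves the first assertion.

Let $R\ge8$ and $t\in I$. For $0\le s\le t$, Theorem \ref{thm:energy} and \eqref{eq:w} give $N(s)\lesssim n+u_2^2/w(s)\lesssim e^{2(t-s)}n$. Since $N(0)=\eta$, it follows that $\widetilde N(t)\lesssim n$. As $N(t)\ge N(T)\ge n/80$, the first assertion applies with an absolute constant $A$.
\end{proof}

\subsection{Upper and lower bounds in the case of Bohm-type diffusion}\label{sec:a}

\begin{lem}[Estimate for $B$]\label{lem:Bohm}
Under Assumption \ref{A2}\textup{(a)}, every steady shock satisfies
\[
\kappa(t)B(s)\lesssim e^{-\delta(s-t)}Z(t),\qquad0\le t\le s\le T .
\]
In particular, $U\asymp Z$.
\end{lem}

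\begin{proof}
Since $Z'/Z\le w'/(2w)$, the function $e^{\delta t}Z/\kappa$ is nonincreasing. Integration by parts and the bound $P\lesssim Z$ give
\[
B(s)=\int_s^T\frac{P'}\kappa\,dr\le\frac{P(T)}{\kappa(T)}+\sigma_+\int_s^T\frac P\kappa\,dr\lesssim\frac{Z(s)}{\kappa(s)}\le e^{-\delta(s-t)}\frac{Z(t)}{\kappa(t)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(a)}]
On $I$, \eqref{eq:lower}, Lemma \ref{lem:Bohm} and Theorem \ref{thm:energy} give $n/Z\lesssim g_0\lesssim Z/w$. Both bounds are comparable to $\sqrt{n/w}$. Finally, $e^{2\delta t}w/\kappa^2$ is nonincreasing, so $w\le W\le(1+1/(2\delta))w$.
\end{proof}

\subsection{Upper and lower bounds in the case $\sigma_+<4$}\label{sec:b}
Here $\kappa B$ can be much larger than $Z$, and then the upper bound of Theorem \ref{thm:energy} is not sharp. We improve it by showing that a large value of $B$ makes the precursor steep. Throughout this subsection, $\sigma_+<4$ and $R\ge8$.

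\begin{lem}[Steepness of the precursor]\label{lem:steep}
There are constants $L\ge1$ and $c_1>0$ such that, if $0\le t\le T-L$, then
\[
u'(x)\ge c_1B(t)V(x)\qquad\text{for a.e. $x$ with } u(x)\le c_1\kappa(t)B(t).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Nbounds} and Theorem \ref{thm:energy}, $\inf g_0\ge N(T)/u_0\gtrsim u_0/w(T)\gtrsim g_0(T)$. We can therefore fix an absolute constant $L\ge1$ with $e^{3(L-1)}\inf g_0\ge2g_0(T)$. Let $\phi=w/\kappa$. For $s\in[t,T]$, define
\[
\psi_1(s)=\int_t^se^{-3(s-r)}\phi(r)\,dr,\qquad\psi_2(s)=\psi_1(T)e^{3(T-s)}\min\{(s-T+L)_+,1\},
\]
and extend both functions by zero to $[0,t]$. Since $\phi'/\phi\ge1-\sigma_+$, we have $\psi_1\le\phi/(4-\sigma_+)$. It follows that $\psi=\psi_1+\psi_2$ satisfies $\psi+|\psi'|\lesssim\phi$. Moreover,
\[
J(\psi_1)=B(t)-\psi_1(T)g_0(T),\qquad
J(\psi_2)=\psi_1(T)\Bigl(\int_{T-L}^{T-L+1}e^{3(T-s)}g_0\,ds-g_0(T)\Bigr)\ge\psi_1(T)g_0(T).
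\]
Thus $J(\psi)\ge B(t)$. By \eqref{eq:balance}, $\int_t^T\phi\,b\,ds\le V(x)/\kappa(t)$. Differentiating the first identity in \eqref{eq:balance} and applying \eqref{eq:gradlow}, we obtain for a.e.\ $x$
\[
u'\ge\Pi'(u)u'=\int_0^Twb_x\,ds\ge c\int_0^T\psi\kappa b_x\,ds\ge cV\Bigl(\frac{B(t)}3-\frac{Cu}{\kappa(t)}\Bigr).
\]
The lemma follows for sufficiently small $c_1$.
\end{proof}

\begin{lem}[Upper bound for $g_0$]\label{lem:upper}
We have $\tau^2wUg_0\lesssim Z^2$ on $(0,T]$. In particular, $g_0\lesssim n/U$ on $I$.
\end{lem}

\begin{proof}
Let $Q=\tau^2wUg_0/Z^2$ and $Q_*=\sup Q$, which is finite by Theorem \ref{thm:linear}(i). Let $\alpha>0$ be a constant, to be chosen below, with $\alpha\le\min\{1/6,e^{-L},c_1/4\}$. Fix $t\in(0,T]$. Functions of $t$ written without an argument are evaluated at this point. If $\alpha\tau U\le3Z$, then Theorem \ref{thm:energy} gives $Q(t)\lesssim\tau U/Z\le3/\alpha$.

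Suppose that $\alpha\tau U>3Z$. Then $U\le2\kappa B\le2P(T)\le2u_0$, and so $Z\le\alpha u_0$. This gives $w(t)\le\alpha^2w(T)$, whence $T-t\ge L$ by \eqref{eq:w}. Since
\[
\Delta\le3u_2<\alpha\tau U\le2\alpha u_0<u_0-u_2,
\]
there is a point $x$ with $V(x)=\alpha\tau U$. On $[0,x]$ we have $u\le2\alpha U\le c_1\kappa B$. Lemma \ref{lem:steep} now yields
\[
\Phi(x)\le\frac{V(x)}{c_1B}\le\frac{2\alpha\tau\kappa}{c_1}.
\]
Let $\zeta$ be the tent function of integral $1$ supported in $S=[t-\tau/2,t]$, so that $\int|\zeta'|=8/\tau$. On $S$, each of $\tau,w,\kappa,Z$ is comparable to its value at $t$. Also $U(s)\gtrsim U(t)$ for $s\in S$, because $B$ is nonincreasing. Applying \eqref{eq:gradup} with $\psi(s)=\zeta(s)/\kappa(s)$, we get
\[
\int\zeta(s)b(x,s)\,ds\lesssim\frac{\Phi(x)}{\tau\kappa}\sup_Sg_0\lesssim\alpha Q_*\frac{Z^2}{\tau^2wU}.
\]
By \eqref{eq:Nbounds} and Theorem \ref{thm:energy},
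\[
\int\zeta(s)g(x,s)\,ds\le\frac{\sup_SN}{V(x)}\lesssim\frac{Z^2}{\alpha\tau wU}.
\]
Finally, $g_0(t)\le e^{3/2}\int\zeta g_0\,ds$ by Theorem \ref{thm:linear}(i). Adding the last two estimates gives $Q(t)\le C\alpha Q_*+C/\alpha$, with $C$ independent of $\alpha$. This bound therefore holds for every $t$. Choosing $\alpha$ with $C\alpha\le1/2$, we conclude that $Q_*\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case \textup{(b)}]
By \eqref{eq:lower} and Lemma \ref{lem:upper}, $g_0\asymp n/U$ on $I$. It remains to determine $U$. Put $a=\sqrt{nw}/\kappa$. On $I$ we have $U\asymp\kappa(a+B)$, and hence
\begin{equation}\label{eq:ode}
-B'=\frac{wg_0}\kappa\asymp\frac{a^2}{a+B}\quad\text{a.e.},\qquad B(T)=0 .
\end{equation}
Fix $t\in I$. Integrating $-BB'\lesssim a^2$ gives $B(t)^2\lesssim\int_t^Ta^2\,ds$.

For the converse, we first show that $a(s)\lesssim a(t)+B(t)$ for $s\in[t,T]$. This is clear for $s\le t+1$, since $|a'|\lesssim a$. For $s>t+1$, integration of \eqref{eq:ode} over $[s-1,s]$ gives $B(t)\gtrsim a(s)^2/(a(s)+B(t))$, and so $a(s)\lesssim B(t)$. Consequently,
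\[
\int_t^Ta^2\,ds\lesssim\int_t^T(a+B)(-B')\,ds\lesssim\bigl(a(t)+B(t)\bigr)B(t).
\]
The two estimates show that $(a(t)+B(t))^2\asymp a(t)^2+\int_t^Ta^2\,ds=nW(t)/\kappa(t)^2$. Thus $U\asymp\sqrt{nW}$ and $g_0\asymp\sqrt{n/W}$ on $I$.
\end{proof}

\section{Solution of the nonlinear problem and its multiplicity}\label{sec:nonlinear}

Following Malkov \cite{M97b}, we prescribe the subshock and treat the injection rate as an unknown. Subsection \ref{sec:fixed} constructs connected families of steady shocks. Subsection \ref{sec:three} shows that the injection rate is not monotone along them.

\subsection{The fixed point argument}\label{sec:fixed}
We use the following theorem of Browder \cite{Browder}. If $\mathcal C$ is a nonempty compact convex subset of a Banach space and $\Gamma:[u_-,u_+]\times\mathcal C\to\mathcal C$ is continuous, then $\{(v,h):\Gamma(v,h)=h\}$ contains a connected set that meets both $\{u_-\}\times\mathcal C$ and $\{u_+\}\times\mathcal C$.

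\begin{prop}[Continuation]\label{prop:cont}
Let $u_s<u_-<u_+<u_0$. Every $u_1\in[u_-,u_+]$ is attained by a steady shock. Suppose further that all steady shocks at one endpoint of this interval have $\eta<\eta_*$, and all those at the other have $\eta>\eta_*$. Then there is a steady shock with $\eta=\eta_*$ and $u_-<u_1<u_+$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of continuous nonincreasing functions $h$ on $[0,\infty)$ with $h(0)=1$ and $h(\infty)=0$. It is closed and convex in the supremum norm. Given $(u_1,h)\in[u_-,u_+]\times\mathcal K$, define $u_2$ by \eqref{eq:RH}, and define $u(x)\in[u_1,u_0]$ by
\[
\Pi(u(x))=\Pi(u_0)-\bigl(\Pi(u_0)-\Pi(u_1)\bigr)h(x).
\]
This profile depends continuously on $(u_1,h)$, and $u_2$ and $\Delta$ are bounded away from zero. Let $g$ be its weak solution with $\eta=1$, and put
\[
q(x)=\int_0^Twg(x,t)\,dt,\qquad\Gamma(u_1,h)=q/q(0).
\]
By \eqref{eq:N} and \eqref{eq:Nbounds}, $u_0\int_0^1g_0\,dt\ge1-3u_2\int_0^Tg_0\,dt$. Hence
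\begin{equation}\label{eq:q}
q(0)\ge w(0)/(4u_0).
\end{equation}
By Theorem \ref{thm:linear}, the functions $q$ are nonincreasing, are bounded in $H^1$, and tend to zero at infinity uniformly. So $\Gamma$ has a relatively compact range in $\mathcal K$. Together with Theorem \ref{thm:linear}(iii), this compactness shows that $q$ and $\Gamma$ depend continuously on $(u_1,h)$ in the supremum norm.

We apply Browder's theorem with $\mathcal C$ the closed convex hull of the range of $\Gamma$. At a fixed point, put $\eta=(\Pi(u_0)-\Pi(u_1))/q(0)$. Then $(u,\eta g,\eta)$ is a steady shock. Both $u_1$ and $\eta$ are continuous on the connected set of fixed points, so the intermediate value theorem gives the two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The first assertion is part of Proposition \ref{prop:cont}. By the argument for \eqref{eq:q} and the bound $g_0\le\eta/\Delta$, every steady shock satisfies
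\begin{equation}\label{eq:eta}
\frac{w(0)\eta}{4u_0}\le P(T)=\Pi(u_0)-\Pi(u_1)\le\frac{\eps(T)\eta}\Delta .
\end{equation}
Thus $\eta\le4u_0^2/w(0)$, and $\eta\to0$ uniformly as $u_1\to u_0$. At any fixed $u_1$, the second inequality bounds $\eta$ from below by a positive number. Proposition \ref{prop:cont} then produces every smaller injection rate.
\end{proof}

\subsection{Existence of three steady shocks}\label{sec:three}
In this subsection Assumption \ref{A2}(a) holds, and $K,\nu$ are given by \eqref{eq:Knu}. We estimate $\nu$ at three values of $u_1$.

\begin{lem}[Weak subshock]\label{lem:weaksub}
There is a constant $\nu_2>0$ such that every steady shock with $M_1^2=3/2$ and $R\ge8$ has $\nu\ge\nu_2$.
\end{lem}

\begin{proof}
Here $u_1=(3/2)^{3/8}u_s$, $u_2=3u_1/4$ and $\Delta=u_1/4$. In particular, $\Pi(3u_2/2)-\Pi(u_1)=c_2u_s$ for an absolute constant $c_2>0$. Let $\beta\in(0,1/2)$ be a small constant, to be chosen below. If $P(1)\ge\beta u_s$, then $P(1)\le w(1)\eta/\Delta$ gives $\nu\gtrsim\beta$. Otherwise, since $P(T)\ge u_0/2$, there is $t\in(1,T)$ with $P(t)=\beta u_s$.

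We have $Z(t)\lesssim u_s$. Indeed, $Z(t)\le2u_2$ if $t\notin I$. If $t\in I$, then $Z(t)\lesssim w(t)g_0(t)\lesssim P(t)$ by Theorem \ref{thm:main} and \eqref{eq:point}. Next, \eqref{eq:point} and the monotonicity of $e^{-5s}wg_0$ give $P(\min\{t+j,T\})\lesssim e^{5j}\beta u_s$ for every $j\ge1$. We split the integral $B(t)$ at $\min\{t+j,T\}$ and apply Lemma \ref{lem:Bohm} to the upper part. This yields
\begin{equation}\label{eq:small}
P(\min\{t+1,T\})+\kappa(t)B(t)\lesssim\bigl(e^{5j}\beta+e^{-\delta j}\bigr)u_s .
\end{equation}

By \eqref{eq:w} and Fubini's theorem, $\int_0^tw\widetilde N\,ds\le\eta w(0)+E(t)$. Choose $x$ with $\Psi(x)=C_1\kappa(t)$. We multiply the inequality of Lemma \ref{lem:confine} by $w$ and integrate over $(0,t)$, obtaining
\[
E(t)\le V(x)P(t)+Ce^{-C_1}\bigl(\eta w(0)+E(t)\bigr).
\]
Fix $C_1$ with $Ce^{-C_1}\le1/2$. Then $E(t)\le2V(x)P(t)+\eta w(0)$. In \eqref{eq:small}, choose first $j$ large and then $\beta$ small, so that Lemma \ref{lem:speed} gives $\Pi(u(x))-\Pi(u_1)\le c_2u_s$. This means that $V(x)\le u_2/2$. On the other hand, \eqref{eq:E} and \eqref{eq:w} bound $E(t)$ from below. Together,
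\[
\tfrac32u_2P(t)-\eta w(0)\le E(t)\le u_2P(t)+\eta w(0).
\]
Hence $\eta w(0)\ge u_2P(t)/4$, and again $\nu\gtrsim\beta$.
\end{proof}

\begin{lem}[Strong subshock]\label{lem:strongsub}
If $K>1$ and $u_1=\ell u_s$ with $\ell\ge2$, then every steady shock satisfies
\[
\nu\lesssim\ell^{-2/3}+\ell^2/\log K .
\]
\end{lem}

\begin{proof}
Let $\lambda=3u_2/\Delta=1+4/(\ell^{8/3}-1)$, so that $1<\lambda<2$. By \eqref{eq:N} and \eqref{eq:Nbounds}, $e^{\lambda t}N$ is nondecreasing. This implies $\widetilde N\le N$. Lemmas \ref{lem:lower} and \ref{lem:Bohm} now give
\[
g_0\gtrsim N/Z\ge\eta e^{-\lambda t}/Z\qquad\text{on }(0,T].
\]
Put $t_1=\frac12\log K$, which is less than $T$ by \eqref{eq:w}. On $[0,t_1]$ we have $w\le Kw(0)$, and therefore $Z\le u_2+u_s\le2\ell u_s$. By Theorem \ref{thm:energy},
\[
\ell u_s\gtrsim P(t_1)\gtrsim\frac{\eta w(0)}{\ell u_s}\int_0^{t_1}e^{-(\lambda-1)t}\,dt\ge\frac{\eta w(0)}{\ell u_s}\cdot\frac1{\lambda-1+1/t_1}.
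\]
Since $\lambda-1\lesssim\ell^{-8/3}$, the lemma follows.
\end{proof}

\begin{lem}[Weak precursor]\label{lem:weakpre}
Let $0<\theta<1$ and $u_1=(1-\theta/2)u_0$. If $M$ is sufficiently large in terms of $\theta$, then every steady shock satisfies
\[
\nu\ge\frac{\theta^2}{36K}\,e^{(1-2\theta/3)T}.
\]
\end{lem}

\begin{proof}
We have $M_1=(1-\theta/2)^{4/3}M$. For large $M$, \eqref{eq:balance} and \eqref{eq:Pi} give $P(T)\ge\theta u_0/3$ and $3u_2-\Delta\le\theta u_0/12$. By Lemma \ref{lem:energy}, $w(T)N(T)\ge\theta^2u_0^2/36$. Since $u_2\ge u_1/4$, \eqref{eq:Nbounds} gives
\[
N'\le-\frac{3u_2}{u_0-u_2}N\le-\Bigl(1-\frac{2\theta}3\Bigr)N .
\]
Thus $\eta\ge e^{(1-2\theta/3)T}N(T)$. The lemma follows because $u_0^2w(0)/w(T)=u_s^2/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\nu_2$ be as in Lemma \ref{lem:weaksub}. The hypothesis $K\le e^{(1-\theta)T}$ and \eqref{eq:w} imply $M^{3/2}\ge e^{\theta T}\ge K^\theta$, so $M$ is large when $K_0$ is large. Consider the values
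\[
v_1=(3/2)^{3/8}u_s,\qquad v_2=\ell u_s,\qquad v_3=(1-\theta/2)u_0 .
\]
We choose first $\ell$ and then $K_0$ large, so that $v_1<v_2<v_3$ and the following statements hold for all steady shocks.
\begin{enumerate}[(i)]
\item If $u_1=v_1$, then $R\ge8$, and $\nu\ge\nu_2$ by Lemma \ref{lem:weaksub}.
\item If $u_1=v_2$, then $\nu\le\nu_1$ by Lemma \ref{lem:strongsub}.
\item If $u_1=v_3$, then $\nu\ge\theta^2K^{\theta/3}/36\ge\nu_2$ by Lemma \ref{lem:weakpre}.
\end{enumerate}
By \eqref{eq:eta}, there is also $v_4\in(v_3,u_0)$ such that all steady shocks with $u_1=v_4$ have $\nu\le\nu_1$. For a prescribed $\nu\in(\nu_1,\nu_2)$, Proposition \ref{prop:cont} gives a steady shock with $u_1$ in each of the disjoint intervals $(v_1,v_2)$, $(v_2,v_3)$ and $(v_3,v_4)$.

For the first of them, $u_s/4\le u_2\le\ell u_s$, and so $M^{3/4}/\ell\le R\le4M^{3/4}$. For the third, the particle pressure is at most $\rho_0u_0P(T)\le\rho_0u_0(u_0-u_1)<\theta\rho_0u_0^2$.
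\end{proof}

\appendix
\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $v\in H^1(0,\infty)$, integration by parts gives
\begin{equation}\label{eq:coercive}
\mathcal A_t(v,v)=\int_0^\infty Dv_x^2\,dx+\frac{u_2}2v(0)^2-\frac12\int v^2\,dV .
\end{equation}

\emph{Uniqueness.} Let $v$ be the difference of two weak solutions, extended by zero to $t<0$, and let $v_h(t)=h^{-1}\int_{t-h}^tv\,ds$. Since $H^1$ is separable, the exceptional set of $t$ in \eqref{eq:test} can be chosen independent of $\chi$. Hence, for a.e.\ $t$,
\[
\frac12\frac d{dt}\int v_h^2\,dV=-\frac3h\int_{t-h}^t\mathcal A_s\bigl(v(s),v_h(t)\bigr)\,ds .
\]
We integrate in $t$, let $h\to0$ and use \eqref{eq:coercive}. For a.e.\ $t$, this gives
\[
\int v(\cdot,t)^2\,dV+6\int_0^t\!\!\int_0^\infty Dv_x^2\,dx\,ds\le3\int_0^t\!\!\int v^2\,dV\,ds .
\]
By Gr\"onwall's inequality, $\int v^2\,dV=0$ for a.e.\ $t$. Then $v_x=0$, and so $v=0$.

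\emph{Step profiles.} Suppose that $dV$ consists of masses $\mu_i>0$ at points $0=x_0<\dots<x_k$. Put $x_{k+1}=\infty$, and let $a_i$ be the value of $u$ on $[x_i,x_{i+1})$. On this interval define
\[
\omega_i(x,t)=\exp\Bigl(-\int_{x_i}^x\frac{a_i\,dy}{D(y,t)}\Bigr),\qquad r_i(t)=\omega_i(x_{i+1},t),\qquad\alpha_i(t)=\frac{a_i}{1-r_i(t)} .
\]
The functions $r_i$ and $\alpha_i$ are nonnegative, bounded and measurable, and $r_k=0$. Put $F_{k+1}=0$ and $d_i=F_i-F_{i+1}$, where $F_0,\dots,F_k$ solve the linear system
\[
\tfrac13\mu_iF_i'=\alpha_{i-1}r_{i-1}d_{i-1}-\alpha_id_i,\qquad F_0(0)=\eta/\Delta,\quad F_i(0)=0\ \ (i\ge1).
\]
For $i=0$ the first term on the right is omitted. On $[x_i,x_{i+1})$ set
\[
g(x,t)=e^{3t}\Bigl(F_{i+1}+d_i\,\frac{\omega_i(x,t)-r_i}{1-r_i}\Bigr).
\]
Then $g$ is continuous in $x$. The flux $Dg_x+ug$ is independent of $x$ on each interval, and it vanishes on the last one. If the flux is given the value $u_2g_0$ for $x<0$, its jump at $x_i$ is $\mu_ig_t(x_i,t)/3$. Summing the jumps and integrating in $t$ gives \eqref{eq:weak}.

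The differences $d_i$ solve a linear system with nonnegative off-diagonal coefficients, and $d_i(0)\ge0$. Hence $d_i\ge0$ for all $t$. It follows that $g$ is nonnegative and nonincreasing in $x$, and that $F_0'\le0$. This proves (i) for step profiles.

For these solutions, $\frac d{dt}\int g^2\,dV=-6\mathcal A_t(g,g)$, with initial value $\eta^2/\Delta$. By \eqref{eq:coercive} and (i), $g_x$ is bounded in $L^2$ independently of the steps. Next, we subtract \eqref{eq:weak} at $(x,T)$ from the same identity at a point beyond $x_k$, and find
\[
3\int_0^T(Dg_x+ug)(x,t)\,dt=-\int_{(x,\infty)}g(\cdot,T)\,dV\le0 .
\]
Since $g_x\le0$ and $D\le\kappa$, the function $G(x)=\int_0^T\kappa g\,dt$ satisfies $G'\le-u_2G/\kappa(T)$. Therefore
\begin{equation}\label{eq:decay}
\int_0^T\kappa g(x,t)\,dt\le\frac{\eta T\kappa(T)e^{3T}}\Delta\,e^{-u_2x/\kappa(T)} .
\end{equation}
Together with (i), this bounds $g$ in $L^2$ and proves (ii) for step profiles.

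\emph{Passage to the limit.} Consider profiles converging as in (iii), whose solutions are bounded in $L^2(0,T;H^1)$. The left side of \eqref{eq:weak} can be written as
\[
m(x,t)=V(x)g(x,t)-\int_0^xV(y)g_x(y,t)\,dy .
\]
The functions $V$ converge boundedly a.e., and the trace $g_0$ depends continuously and linearly on $g$. So \eqref{eq:weak} passes to any weak limit of the solutions. By uniqueness, the whole sequence converges.

Any profile is the a.e.\ limit of the step profiles $u(\min\{\lfloor jx\rfloor/j,j\})$, $j\to\infty$, which have the same $u_2$ and $\Delta$. This proves existence. The properties in (i), the bound in $L^2(0,T;H^1)$ and \eqref{eq:decay} define closed convex sets, so they pass to the weak limit. Thus (i) and (ii) hold for all profiles, and (iii) follows from the preceding paragraph.
\end{proof}

\end{document}
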